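\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\act}{\mathfrak{a}}

\begin{document}

\title[Loop space coefficients, one handle at a time]{Chekanov--Eliashberg dg-algebras with loop space coefficients, one handle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asplund and Ekholm proved that the Chekanov--Eliashberg dg-algebra of a Legendrian with loop space coefficients is quasi-isomorphic to the dg-algebra of its Weinstein thickening, and hence to partially wrapped Floer cohomology. We give a simpler proof. The Reeb chords in a subcritical handle have the effect of attaching one cell to the space of coefficients. We deduce this from handle cancellation in $T^{\ast}\R^{n}$, without counting any non-trivial holomorphic disk and without the isomorphism between Floer cohomology of cotangent fibers and chains of loops.
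\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}
We give a new proof of a theorem of Asplund and Ekholm \cite[Theorem 1.2]{AE}, which compares two dg-algebras of a closed Legendrian submanifold $\Lambda$ in the boundary of a Weinstein $2n$-manifold $W$. One is the Chekanov--Eliashberg dg-algebra with coefficients in chains on the based loop space of $\Lambda$, see \cite{EL}. The other is the ordinary dg-algebra of the attaching sphere of the top handle in $W$ stopped at $\Lambda$. The second computes partially wrapped Floer cohomology \cite{Sy} by Legendrian surgery, so the comparison proves \cite[Conjecture 3]{EL}.

Section \ref{ssec:example} explains the idea for spheres, Section \ref{ssec:main} states the results, and Section \ref{ssec:related} relates the argument to earlier work.

\subsection{A basic example}\label{ssec:example}
Let $\Lambda$ be a sphere and $n>2$. To stop $W$ at $\Lambda$ one glues in the cotangent bundle of $K=\Lambda\times[-1,1]$. Built from its boundary, $K$ has a $1$-handle and an $n$-handle. The $1$-handle joins $\Lambda$ to a second copy without Reeb chords and creates infinitely many new chords. These should play the role of $C_{-\ast}(\Omega\Lambda)\approx\C[y]$, where $|y|=2-n$.

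Built in the opposite order, $K$ is a disk with an $(n-1)$-cell attached along the belt sphere $S^{n-2}$ of the $1$-handle, and $y$ comes from this cell. We do not look for $y$ among the new chords. Instead we adjoin all of them to the chains of loops in the belt sphere and show that the resulting algebra has cohomology $\C$. So do the chains of loops in the cell. A unital map between two such algebras is a quasi-isomorphism, whichever disks define it, and van Kampen's theorem then brings in the rest of $K$.

\subsection{Set-up and main results}\label{ssec:main}
We work over $\C$ and assume $n\ge2$. As usual for gradings and signs, $c_{1}(W)=0$ and $\Lambda$ is relatively spin with vanishing Maslov class. Gradings are cohomological.

Let $\Lambda_{-}$ be a Legendrian in a contact manifold $Y_{-}$ and let $k+m=n$. An embedding $S^{k-1}\times\R^{m}\subset\Lambda_{-}$ determines a Weinstein $k$-handle attached along $S=S^{k-1}\times\{0\}$. We call it a \emph{$k$-handle along $\Lambda_{-}$}. It gives a Weinstein cobordism from $Y_{-}$ to a contact manifold $Y_{+}$. This cobordism contains the trace $Q$ of the surgery on $S$ as a Lagrangian cobordism from $\Lambda_{-}$ to a Legendrian $\Lambda_{+}\subset Y_{+}$.

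Let $\Lambda\subset\partial W$ be connected, let $h$ be a handle decomposition of $\Lambda$ with a single top handle, and let $V$ be a small disk bundle in $T^{\ast}\Lambda$. The boundary of $K=\Lambda\times[-1,1]$ is identified with the Legendrian $\Lambda\sqcup\Lambda'\subset\partial W\sqcup J^{1}\Lambda$, where $\Lambda'$ is the zero section. Each $i$-handle of $h$ gives an $(i+1)$-handle of $K$ relative to $\partial K$. Attach the corresponding Weinstein handles along the Legendrian. The subcritical ones yield a cobordism $W_{V}^{0}$ and a Legendrian sphere $\Sigma(h)\subset\partial W_{V}^{0}$. The last one is attached to $\Sigma(h)$ and yields $W$ stopped at $\Lambda$. By definition \cite[Section 1.2]{AE},
\[
CE^{\ast}((V,h);W)=CE^{\ast}(\Sigma(h);W_{V}^{0}).
\]

\begin{theorem}[Asplund--Ekholm]\label{t:main}
The Lagrangian cobordism from $\Lambda\sqcup\Lambda'$ to $\Sigma(h)$ induces a quasi-isomorphism of dg-algebras
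\[
\Psi\colon CE^{\ast}((V,h);W)\longrightarrow CE^{\ast}(\Lambda,C_{-\ast}(\Omega\Lambda);W).
\]
\end{theorem}

\begin{corollary}[{\cite[Conjecture 3]{EL}}]\label{c:conj}
Let $\Lambda\subset\partial W$ be a Legendrian link. Attach critical handles to some of its spherical components and put stops at the other components. The wrapped Floer cohomology complex of the co-core disks, one for each component, is $A_{\infty}$ quasi-isomorphic to the Chekanov--Eliashberg dg-algebra of $\Lambda$ with loop space coefficients on the stopped components.
\end{corollary}

Both follow from a statement about one handle. For a map $\Lambda\to T$ to a cell complex, let $CE^{\ast}(\Lambda;T)$ be the dg-category generated by the Reeb chords of $\Lambda$ and chains of paths in $T$, see Section \ref{ssec:CE}.

\begin{theorem}\label{t:handle}
Consider a $k$-handle along $\Lambda_{-}$, where $1\le k\le n-1$. Let $\Lambda_{+}\to T_{+}$ be any map and put $T_{-}=T_{+}\cup_{\Lambda_{+}}Q$. Then the cobordism functor
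\[
\Phi\colon CE^{\ast}(\Lambda_{+};T_{+})\longrightarrow CE^{\ast}(\Lambda_{-};T_{-})
\]
is a quasi-equivalence.
\end{theorem}

\subsection{Related work}\label{ssec:related}
In \cite{AE} the subcritical handles are attached all at once, and the algebra of their chords is identified with the dg-algebra of a Legendrian of one dimension less. This takes a foliation by complex hypersurfaces, positivity of intersections, a transversality check, and a separate treatment of $n=2$. That algebra is then compared with $C_{-\ast}(\Omega\Lambda)$ by Legendrian surgery in $T^{\ast}\Lambda$, Abouzaid's theorem \cite{Ab}, and SFT-stretching. We use none of these steps. The only disks we identify are trivial strips, and the only Floer cohomology that enters Theorem \ref{t:main} is that of fibers in $T^{\ast}\R^{n}$.

The cobordism map and its treatment by an action filtration are taken from \cite{AE}. Shrinking a subcritical handle and using the growth of the index inside it is Cieliebak's method \cite{Ci}, see \cite{Ir} for chords. Subalgebras carried by subcritical handles were studied by Ekholm--Ng \cite{ENg} and Karlsson \cite{Ka}, compare also the ambient surgery of Dimitroglou Rizell \cite{DR}. For $n=2$, Proposition \ref{p:contractible} below corresponds to explicit computations in \cite{ENg,EtL}. Building chains of loops cell by cell is the method of Adams--Hilton \cite{AH}.

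Like \cite{AE}, we take the foundations of the holomorphic curve theory from the literature. They are listed in Section \ref{ssec:CE}. We do not discuss the push-out theorem for general Weinstein hypersurfaces, \cite[Theorem 1.3]{AE}, which is a separate result.

\section{Dg-categories of paths and Reeb chords}\label{sec:background}
In this section we fix notation and state the results that we quote.

\subsection{Paths}
For a space $T$, let $\Pa(T)$ be the dg-category whose objects are the points of $T$ and whose morphisms are normalized cubical chains of Moore paths, placed in degrees $\le0$.

Call a non-empty dg-category \emph{contractible} if all its objects are isomorphic in $H^{0}$ and have endomorphism cohomology $\C$. An example is $\Pa(T)$ for contractible $T$. Since functors preserve units and isomorphisms, \emph{every dg-functor between contractible dg-categories is a quasi-equivalence}.

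We write $\A\langle\mathcal{C}\rangle$ for a dg-category obtained from $\A$ by freely adjoining a set $\mathcal{C}$ of arrows. The arrows have positive actions, finitely many below each level, and the differential of an arrow consists of words of smaller total action. We use two standard facts.
\begin{enumerate}
\item[(P1)] The push-out $\A'\langle\mathcal{C}\rangle$ of $\A\langle\mathcal{C}\rangle$ along any functor $\A\to\A'$ is a homotopy push-out. In particular, $\A\langle\mathcal{C}\rangle\to\A'\langle\mathcal{C}\rangle$ is a quasi-equivalence if $\A\to\A'$ is one. This is left properness for dg-categories over a field \cite{Ho}.
\item[(P2)] The functor $\Pa$ preserves homotopy push-outs. This form of van Kampen's theorem holds because $\Pa(T)$ is naturally quasi-equivalent to the value on $\operatorname{Sing}T$ of the left adjoint of the dg-nerve \cite{RZ}, which is a left Quillen functor \cite[Section 1.3.1]{Lu}.
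\end{enumerate}

\subsection{Reeb chords}\label{ssec:CE}
Our contact manifolds are positive boundaries of Weinstein manifolds, or of Weinstein cobordisms whose negative end is a $1$-jet space. In the second case they agree with that $1$-jet space at infinity. This is the setting in which $CE^{\ast}((V,h);W)$ is defined. Disks are anchored in the filling as in \cite{BEE,Ek}. After attaching a handle we keep the filling split along $Y_{-}$, so that anchoring curves lie first in the new cobordism and then in the old filling.

For a closed Legendrian $\Lambda$ with a map to $T$, put
\[
CE^{\ast}(\Lambda;T)=\Pa(T)\langle\text{Reeb chords of }\Lambda\rangle,
\]
where a chord $c$ is an arrow between the images of its endpoints $c^{-}$ and $c^{+}$. The differential is that of \cite[Section 3.2]{EL}. Boundary arcs map the moduli space of disks with positive puncture at $c$ and negative punctures at $c_{1},\dots,c_{r}$ to a product of $r+1$ path spaces. Its fundamental chain, followed by the diagonal approximation, contributes words $\gamma_{0}c_{1}\gamma_{1}\cdots c_{r}\gamma_{r}$ to $\partial c$.

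By (P1), a homotopy equivalence $T\to T'$ induces a quasi-equivalence. For $T=\Lambda$, joining the chord endpoints to base points gives the dg-algebra with loop space coefficients. If $T$ has one contractible component for each component of $\Lambda$, we get the ordinary dg-algebra.

The following properties are the standard foundations of the subject, see \cite{BEE,EHK,Ek,EL}. Chains of paths enter them through the construction just recalled.
\begin{enumerate}
\item[(C1)] Let $Q$ be a Lagrangian cobordism tangent to the Liouville field, compactified by adding $\Lambda_{\pm}$ at its ends, and let $Q\to T$ be a map. Disks with boundary on $Q$ define a dg-functor $CE^{\ast}(\Lambda_{+};T)\to CE^{\ast}(\Lambda_{-};T)$. It is the identity on $\Pa(T)$ and does not increase action.
\item[(C2)] These functors are independent of auxiliary choices and respect composition, up to chain homotopies that do not increase action. Trivial cobordisms give quasi-equivalences, and $CE^{\ast}(\Lambda;T)$ is invariant up to quasi-equivalence under deformation of the data.
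\item[(C3)] Transversality is achieved by perturbation near positive punctures. Perturbations and fundamental chains are chosen by induction on action, so they may be prescribed on a collection of moduli spaces that is closed under breaking.
\item[(C4)] The ordinary dg-algebra of a link of Legendrian spheres is $A_{\infty}$ quasi-isomorphic to the wrapped Floer cohomology complex of the co-cores of the critical handles attached to the link. This is the Legendrian surgery formula \cite{BEE,Ek}, \cite[Theorem 2]{EL}.
\end{enumerate}
The functor $\Phi$ of Theorem \ref{t:handle} is induced by $T_{+}\to T_{-}$ followed by (C1). Gradings and spin structures on Legendrians are always restricted from the Lagrangian cobordisms. They are therefore standard in a handle, where the Lagrangian is contractible.

\section{A model handle and its local dg-category}\label{sec:model}
In this section we describe a $k$-handle, where $k,m\ge1$ and $k+m=n$, and associate to it a dg-category $E_{m}$.

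\subsection{Reeb dynamics}
Use coordinates $(x,y,z)\in\R^{k}\times\R^{k}\times\C^{m}=\C^{n}$, with the standard symplectic form $\omega$ and the Liouville field
\[
Z=2x\cdot\partial_{x}-y\cdot\partial_{y}+\tfrac12(\text{radial field of }\C^{m}).
\]
Put $\lambda=\iota_{Z}\omega$ and $L=\{x=0,\ z\in\R^{m}\}$. The negative boundary of the handle lies in $G_{-}=\{|y|=1\}$. It contains the Legendrian $L\cap G_{-}=S^{k-1}\times\R^{m}$ and has no Reeb chords or orbits. The maps
\[
\sigma_{s}(x,y,z)=(sx,y,\sqrt{s}\,z),\quad s>0,
\]
preserve $Z$, $L$ and $G_{-}$, and multiply $\lambda$ by $s$. The function $\rho=|x||y|^{2}+|y||z|^{2}$ is constant along $Z$, satisfies $\rho\circ\sigma_{s}=s\rho$, and is proper on $G_{-}$.

Fix $x_{0}\in\R^{k}$ with $|x_{0}|=\frac12$ and rationally independent $b_{1},\dots,b_{m}>0$. Put
\[
b(z)=\sum_{l}b_{l}|z_{l}|^{2},\qquad q=|x-x_{0}|^{2}+b(z).
\]
The shift by $x_{0}$ only serves to put the chords in general position. Choose a smooth function $g$ with $g(q)=q-1$ for $q\le\frac54$, $g'(q)>0$ for $q<2$, and $g(q)=\frac12$ for $q\ge2$. The positive boundary is
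\[
G_{+}=\{g(q)-\tfrac12|y|^{2}=0\}.
\]
It agrees with $G_{-}$ where $q\ge2$, and the handle is the compact region between the two. On $G_{+}$ we have $q\ge1$, hence
\[
Zq=q+3|x-x_{0}|^{2}+4x_{0}\cdot(x-x_{0})\ge q-\tfrac13>0.
\]
Thus $Z(g(q)-\frac12|y|^{2})=g'(q)Zq+|y|^{2}>0$, and $Z$ is transverse to $G_{+}$. Let
\[
U=L\cap G_{+}\approx\R^{k}\times S^{m-1}.
\]
We call the Reeb chords of $U$ \emph{short}.

\begin{lemma}\label{l:chords}
The short chords are non-degenerate and lie in the handle. They have degree $\le0$, and there are finitely many in each degree.
\end{lemma}

\begin{proof}
Up to parametrization, the Reeb flow is
\[
\dot x=y,\qquad\dot y=2g'(q)(x-x_{0}),\qquad\dot z_{l}=2ig'(q)b_{l}z_{l}.
\]
Consider a chord. For the components orthogonal to $x_{0}$, the product $x_{\perp}\cdot y_{\perp}$ has derivative $|y_{\perp}|^{2}+2g'(q)|x_{\perp}|^{2}\ge0$ and vanishes at both ends. Hence these components vanish. By Rolle's theorem $y=0$ at some time, and there $q=1$. The function $|x-x_{0}|^{2}$ is convex in time, so it is at most $\frac14$. As $b(z)$ is conserved, we get $\frac34\le b(z)\le1$ and $q\le\frac54$ all along the chord. The flow is therefore affine.

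Since $z\ne0$ is real at both ends, it lies on a coordinate axis, say the $l$-th, and turns through an angle $j\pi$ with $j\ge1$. The time is then $t_{1}=j\pi/2b_{l}$, and
\[
x(t)=x_{0}-x_{0}\,\frac{\cosh\sqrt2(t-t_{1}/2)}{\cosh(t_{1}/\sqrt2)}.
\]
This gives two chords for each pair $(l,j)$. They are pairwise disjoint, and their flow lines meet $U$ only at their endpoints. The linearized flow takes $L$ to a plane that meets $L$ only in the real $z_{l}$-axis. This axis is transverse to $G_{+}$, and $\dot z_{l}$ is imaginary and non-zero at the endpoints. Hence the chords are non-degenerate.

The linearized flow splits into $n$ planes, and in each it turns the line of $L$ through some angle $\theta$. The degree is $1-\sum\lceil\theta/\pi\rceil$, by the usual Maslov index calculation, compare \cite{Ci,Ir}. In the $k$ hyperbolic planes $-\pi<\theta<0$, so these contribute nothing. The degree is thus $1-\sum_{l'=1}^{m}\lceil jb_{l'}/b_{l}\rceil\le1-j$.
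\end{proof}

\subsection{Holomorphic curves}\label{ssec:curves}
We first set up Stokes' theorem. Let $t_{\pm}$ be the time coordinates of the Liouville flow starting on $G_{\pm}$, with $t_{-}=\infty$ on $\{y=0\}$ and $t_{+}=-\infty$ on $\{x=z=0\}$. Then $t_{+}\le t_{-}$, with equality on flow lines that miss the handle. Take a smooth concave function $\nu$ with $\nu(t)=t$ for $t\le-1$ and $\nu(t)=0$ for $t\ge1$, and put
\[
\tau=\nu(t_{-})+\bigl(t_{+}-\nu(t_{+})\bigr).
\]
This is the symplectization coordinate on both ends and on the flow lines that miss the handle. We have $0\le Z\tau\le1$, and $Z\tau$ vanishes only on a compact neighborhood of the origin. Add to $\tau$ a small multiple of $|x|^{2}-\frac12|y|^{2}+\frac14|z|^{2}$, cut off outside this neighborhood and within $\{Z\tau<1\}$. Then $0<Z\tau\le1$ away from the origin.

Choose $r_{0}$ so large that $\{\rho\ge r_{0}/2\}$ is disjoint from the handle. Fix an $\omega$-compatible almost complex structure $J$ such that:
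\begin{itemize}
\item $J$ is standard near the origin, and $Z$ is a positive multiple of the gradient of $\tau$;
\item $J$ is cylindrical on the two ends and on $\{\rho\ge r_{0}/2\}$;
\item on $\{\rho\ge r_{0}/2\}$, the restriction of $J$ to the contact planes is invariant under $\sigma_{s}$, $s\ge1$.
\end{itemize}
The last condition can be met because the maps $\sigma_{s}$ act freely and properly on $G_{-}\cap\{\rho>0\}$.

The first condition gives $0\le d\tau\wedge\lambda\le(Z\tau)\omega$ on complex lines. For a non-decreasing function $f\colon\R\to[0,1]$, put $\lambda_{f}=f(\tau)e^{-\tau}\lambda$. This form vanishes on $L$, and
\[
d\lambda_{f}=fe^{-\tau}(\omega-d\tau\wedge\lambda)+f'e^{-\tau}d\tau\wedge\lambda
\]
is non-negative on complex lines. So if a curve $u$ has a single positive puncture, of action $\act^{+}$, and negative punctures of total action $\act^{-}$, then
\begin{equation}\label{eq:stokes}
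0\le\int u^{\ast}d\lambda_{f}\le\act^{+},\qquad\int u^{\ast}d\lambda_{1}=\act^{+}-\act^{-}.
\end{equation}
The same holds in symplectizations, and when part of the model is glued into a symplectization, with $\tau$ extended as the symplectization coordinate.

\begin{lemma}\label{l:confine}
There is $\hbar>0$ with the following property for all $r\ge r_{0}$. Consider a symplectization or cobordism as above which contains the part $\{\rho\le2r\}$ of the model, with its Lagrangian and almost complex structure. A connected curve whose only positive puncture lies in $\{\rho<r\}$ and has action $<\hbar r$ is contained in $\{\rho<r\}$.
\end{lemma}

\begin{proof}
Otherwise the curve passes through a point $(t_{0},p_{0})\in\R\times G_{-}$ with $\rho(p_{0})=r$. Put $s=r/r_{0}$ and $f(t)=\min(1,e^{(t-t_{0})/r-1})$. The map $(t,p)\mapsto(t_{0}+st,\sigma_{s}p)$ is holomorphic on the compact region
\[
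[-r_{0},r_{0}]\times\{r_{0}/2\le\rho\le2r_{0}\}
\]
and preserves the Lagrangian. It pulls $\lambda_{f}$ back to $se^{t/r_{0}-1}\lambda|_{G_{-}}$. Apply the monotonicity lemma \cite{Si} in this fixed region, at a point of $\{0\}\times\{\rho=r_{0}\}$. It gives $\int u^{\ast}d\lambda_{f}\ge\hbar r$ for a constant $\hbar>0$ that depends only on the model. This contradicts \eqref{eq:stokes}.
\end{proof}

By Lemma \ref{l:confine}, curves of bounded action in the model have bounded $\rho$, so SFT-compactness \cite{BEHWZ} applies to them. Let $D$ be $L$ with its two ends added at infinity. This is a contractible space containing $U$. Disks in $\R\times G_{+}$ anchored in $\C^{n}$ define the \emph{local dg-category}, and disks in $\C^{n}$ define a dg-functor on it:
\[
E_{m}=\Pa(U)\langle\text{short chords}\rangle,\qquad\varepsilon\colon E_{m}\longrightarrow\Pa(D).
\]
We will never need a formula for the differential of $E_{m}$ or for $\varepsilon$.

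\section{Attaching one handle}\label{sec:onehandle}
In this section we prove Theorem \ref{t:handle}. We first reduce it to the contractibility of $E_{m}$, and then use that reduction to prove contractibility by induction on $m$.

\subsection{Shrinking the handle}
Fix a generic contact form $\alpha$ on $Y_{-}$. The attaching sphere $S$ has codimension $m\ge1$ in $\Lambda_{-}$, so after a small isotopy no Reeb chord has an endpoint on $S$. The Legendrian neighborhood theorem identifies a neighborhood of $S$, with its contact form and Legendrian, with $G_{-}\cap\{\rho<\delta\}$ for some $\delta>0$. The completed cobordism is obtained from $\R\times Y_{-}$ by replacing the cylinder over this neighborhood by $\{\rho<\delta\}\subset\C^{n}$.

For large $s$, say $s\ge s_{0}$, the hypersurface $\sigma_{s}^{-1}(G_{+})$ defines a contact form $\alpha_{s}$ on $Y_{+}$. It equals $\alpha$ outside a neighborhood of $S$ that shrinks to $S$ as $s\to\infty$. The slices $y=\text{const}$ of the handle are sublevel sets $\{q\le\text{const}\}$ containing the origin. By convexity, $\sigma_{s}^{-1}$ maps the handle into itself for $s\ge1$. Hence $\alpha_{s}\le\alpha_{s_{0}}$.

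The map $\sigma_{s}$ identifies the glued-in region with the part $\{\rho<s\delta\}$ of the model, multiplying actions by $s$. Given $N$, choose $r\ge r_{0}$ such that the finitely many short chords of degree $\ge-N$ have action $<\hbar r$ in the model. For $s\delta>2r$, take an almost complex structure adapted to $s\lambda$ which equals $J$ on $\{\rho\le2r\}$ and is cylindrical elsewhere. Let $\Phi_{s}$ be the resulting cobordism functor. Fix a map of pairs $(D,U)\to(Q,\Lambda_{+})$ which equals $\sigma_{s}^{-1}$ on $\{\rho\le r\}$ and compresses the rest into the image of $\{r<\rho<2r\}$.

\begin{lemma}\label{l:shrink}
Given $a>0$ and $N$, the following holds for all sufficiently large $s$.
\begin{enumerate}
\item The chords of $\Lambda_{+}$ of action $<a$ are short chords together with all chords of $\Lambda_{-}$ of action $<a$. We call the latter \emph{long}. If $\Lambda_{-}$ is the zero section of a $1$-jet space, then all chords of $\Lambda_{+}$ are short.
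\item If $c$ is short and $|c|\ge-N$, then $\partial c$ is given by the differential of $E_{m}$, and $\Phi_{s}(c)$ is given by $\varepsilon$.
\item If $c$ is long, then $\Phi_{s}(c)=\pm\gamma c\gamma'+(\text{words of smaller action})$, where $\gamma$ and $\gamma'$ are paths in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A chord that stays in the glued-in region is short, and a chord that misses the handle is a chord of $\Lambda_{-}$. Any other chord contains a flow segment of $\alpha$ that leaves the fixed neighborhood of $S$, with one end on the handle and the other on the handle or on $\Lambda_{-}$. Suppose there were such segments of action $<a$ for arbitrarily large $s$. A subsequence would converge to a chord of $\Lambda_{-}$ with an endpoint on $S$, which is impossible. Conversely, the finitely many chords of $\Lambda_{-}$ of action $<a$ miss $S$, so they miss the handle for large $s$. In a $1$-jet space, segments with both ends near the zero section automatically have bounded action, which gives the last claim.

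(2) By Lemma \ref{l:confine} these disks, their anchoring curves, and the pieces into which they break all lie in $\{\rho<r\}$. They are therefore the curves of the model. By (C3) we use the perturbations and fundamental chains of the model for them.

(3) By \eqref{eq:stokes}, a disk whose negative chords have the same total action as $c$ has $\int u^{\ast}d\lambda_{1}=0$. Near its positive puncture it is then tangent to the Liouville and Reeb directions. It agrees with the trivial strip over $c$ there, and hence everywhere. This strip is transversely cut out and contributes $\pm\gamma c\gamma'$.
\end{proof}

\subsection{Reduction to the local dg-category}

\begin{proposition}\label{p:reduction}
If $E_{m}$ is contractible, then Theorem \ref{t:handle} holds for $k=n-m$.
\end{proposition}

\begin{proof}
Every point of $T_{-}$ is joined by a path to $T_{+}$, so $\Phi$ is essentially surjective. Fix $p,p'\in T_{+}$. Let $A_{s}$ and $B_{s}$ be the complexes of morphisms from $p$ to $p'$ in the source and the target of $\Phi_{s}$. We must show that $\Phi_{s_{0}}\colon A_{s_{0}}\to B_{s_{0}}$ is a quasi-isomorphism.

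\emph{Short chords.} Let $P=\Pa(T_{+})\langle\text{short chords}\rangle$ be the push-out of $E_{m}$ along $\Pa(U)\to\Pa(T_{+})$. The functor $\varepsilon$ induces
\[
\varphi\colon P\longrightarrow\Pa(T_{-}).
\]
Up to homotopy, $Q$ is $\Lambda_{+}$ with an $m$-cell attached along the belt sphere $S^{m-1}\simeq U$. Hence $T_{-}$ is the homotopy push-out of $T_{+}\leftarrow U\to D$. Since $E_{m}$ and $\Pa(D)$ are both contractible, $\varepsilon$ is a quasi-equivalence. By (P1) and (P2), so is $\varphi$.

\emph{Long chords.} Fix an action level $a>0$ and a degree $i$. There are finitely many words in chords of $\Lambda_{-}$ of action $<a$, the empty word included. Let $d$ be their largest degree. Put $N=d-i+2$ and take $s$ as in Lemma \ref{l:shrink}.

The \emph{weight} of a word is the total action of its long chords. Let $FA_{s}\subset A_{s}$ be spanned by the words in chains of paths, short chords and long chords that have weight $<a$ and degree $\ge i-2$. Let $FB_{s}\subset B_{s}$ be spanned by the words of action $<a$ and degree $\ge i-2$.

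Chains of paths and short chords have degree $\le0$, so every short chord that occurs in $FA_{s}$ has degree $\ge-N$. The differential of a long chord has smaller action, hence smaller weight. By Lemma \ref{l:shrink}, $FA_{s}$ and $FB_{s}$ are therefore subcomplexes, weight defines finite filtrations on them, and $\Phi_{s}$ is filtered. The associated graded map is a sum over words $c_{1}\cdots c_{j}$ of long chords. Each summand is the part of degree $\ge i-2$ of a map on
\[
P(p,c_{1}^{-})\otimes c_{1}\otimes P(c_{1}^{+},c_{2}^{-})\otimes\dots\otimes c_{j}\otimes P(c_{j}^{+},p').
\]
On each factor $P$, this map is $\varphi$ followed by concatenation with fixed paths. By the K\"unneth formula it is a quasi-isomorphism before truncation. After truncation its cone has no cohomology in degrees $\ge i-1$. The same is then true of the cone of $\Phi_{s}\colon FA_{s}\to FB_{s}$, and so
\begin{equation}\label{eq:window}
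\Phi_{s}\colon H^{i}(FA_{s})\longrightarrow H^{i}(FB_{s})\quad\text{is an isomorphism.}
\end{equation}

\emph{Removing the action bound.} Since $\alpha_{s}\le\alpha_{s_{0}}$, properties (C1) and (C2) give quasi-isomorphisms $\kappa\colon A_{s_{0}}\to A_{s}$ and $\kappa'\colon B_{s_{0}}\to B_{s}$, and a chain homotopy $\eta$ with
\[
\Phi_{s}\kappa-\kappa'\Phi_{s_{0}}=\partial\eta+\eta\partial.
\]
None of $\kappa$, $\kappa'$, $\eta$ increases action. By Lemma \ref{l:shrink}(1), every element of $A_{s}$ of degree $i$ and action $<a$ lies in $FA_{s}$.

Let $w\in B_{s_{0}}$ be a cycle of degree $i$. Choose $a$ larger than its action and then $s$ as above. By \eqref{eq:window}, $[\kappa'w]$ is in the image of $\Phi_{s}$. Since $\kappa$ and $\kappa'$ are quasi-isomorphisms, $[w]$ is in the image of $\Phi_{s_{0}}$.

Let $v\in A_{s_{0}}$ be a cycle of degree $i$ with $\Phi_{s_{0}}v=\partial w$. Choose $a$ larger than the actions of $v$ and $w$. Then $\kappa v\in FA_{s}$, and $\Phi_{s}\kappa v=\partial(\kappa'w+\eta v)$ is a boundary in $FB_{s}$. By \eqref{eq:window}, $\kappa v$ is a boundary. Hence so is $v$.
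\end{proof}

\subsection{Handle cancellation}

\begin{proposition}\label{p:contractible}
For $1\le m\le n-1$, the dg-category $E_{m}$ is contractible.
\end{proposition}

\begin{proof}
We use induction on $m$. Removing a neighborhood of a standard $k$-disk from the ball $D^{n}$ leaves
\[
T=D^{k+1}\times S^{m-1}.
\]
Thus $D^{n}$ is built from its boundary by a $k$-handle followed by the handles of $T$. These are two $n$-handles if $m=1$, and a $(k+1)$-handle and an $n$-handle if $m>1$.

Attach the corresponding Weinstein handles along the zero section of $J^{1}S^{n-1}$. The result is $T^{\ast}\R^{n}$, with the Weinstein structure of a Morse function on the base, see \cite[Example 11.12]{CiE}. The co-cores of the $n$-handles are cotangent fibers. A fiber of $T^{\ast}\R^{n}$ has wrapped Floer cohomology $\C$, since there are no geodesic loops, and any two fibers are isotopic, hence isomorphic. By (C4), the ordinary dg-category of the attaching spheres of the $n$-handles is contractible.

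Let $\Gamma=\partial T$ be the Legendrian obtained after the first handle. We claim that $CE^{\ast}(\Gamma;T)$ is contractible. If $m=1$, then $T$ consists of two disks and this is what we have just seen. If $m>1$, let $\Gamma'$ be the sphere obtained after the $(k+1)$-handle. Then $CE^{\ast}(\Gamma';D^{n})$ is contractible. By induction and Proposition \ref{p:reduction}, the functor $CE^{\ast}(\Gamma';D^{n})\to CE^{\ast}(\Gamma;T)$ is a quasi-equivalence. This proves the claim, and by (C2) it holds for every size of the first handle.

The map $U\to T$ is a homotopy equivalence, as both spaces retract to the belt sphere. By (P1), $E_{m}$ is quasi-equivalent to $P=\Pa(T)\langle\text{short chords}\rangle$. Given $N>0$, shrink the first handle as in Lemma \ref{l:shrink}. All chords of $\Gamma$ are then short, and $CE^{\ast}(\Gamma;T)$ coincides with $P$ in degrees $\ge-N$. So the cohomology category of $E_{m}$ agrees with that of a contractible dg-category in degrees $>-N$. Since $N$ is arbitrary, $E_{m}$ is contractible.
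\end{proof}

\begin{proof}[Proof of Theorem \ref{t:handle}]
Combine Propositions \ref{p:reduction} and \ref{p:contractible}.
\end{proof}

\section{Loop space coefficients and partially wrapped Floer cohomology}
In this section we apply Theorem \ref{t:handle} to the handles of a stop.

\begin{proof}[Proof of Theorem \ref{t:main}]
The subcritical handles of $K=\Lambda\times[-1,1]$ have indices between $1$ and $n-1$. Say there are $l$ of them. Let $\Lambda_{j}$ be the Legendrian obtained after the first $j$, and let $T_{j}\subset K$ be the part of $K$ that remains to be built, so that $\partial T_{j}=\Lambda_{j}$. Then $T_{0}=K$, $T_{l}=D^{n}$, and $T_{j-1}$ is the union of $T_{j}$ and the trace of the $j$-th handle. Theorem \ref{t:handle} gives quasi-equivalences
\[
CE^{\ast}(\Sigma(h);D^{n})=CE^{\ast}(\Lambda_{l};T_{l})\longrightarrow\dots\longrightarrow CE^{\ast}(\Lambda_{0};T_{0})=CE^{\ast}(\Lambda\sqcup\Lambda';K).
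\]
By (C2), their composition is the functor of the whole cobordism, up to homotopy.

Since $D^{n}$ is contractible, the first term is quasi-equivalent to $CE^{\ast}((V,h);W)$. Since $\Lambda'$ has no Reeb chords and $K$ retracts to $\Lambda$, the last term is quasi-equivalent to $CE^{\ast}(\Lambda;\Lambda)$, and so to $CE^{\ast}(\Lambda,C_{-\ast}(\Omega\Lambda);W)$. Finally, $CE^{\ast}((V,h);W)$ is semi-free. The resulting zig-zag of quasi-isomorphisms is therefore represented by a dg-algebra map $\Psi$, unique up to homotopy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conj}]
Let $K$ be the disjoint union of a cylinder on each stopped component and a disk on each of the other components. Give each component of $K$ a handle decomposition as above, with one $n$-handle. The proof of Theorem \ref{t:main} applies unchanged. It gives a quasi-isomorphism from the ordinary dg-algebra of the attaching spheres of the $n$-handles to the dg-algebra of $\Lambda$ with loop space coefficients on the stopped components. Compose it with the surgery map (C4).
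\end{proof}

\end{document}
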